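\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,natbib,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{bibl}{Bibliographical remark}
\newtheorem*{quest}{Question}

\newcommand{\pa}{\mathrm{PA}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma_{#1}}
\newcommand{\ThN}{\mathrm{Th}_{\Pi_n}(\mathbb{N})}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\con}{\mathrm{Con}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\tU}{\mathrm{U}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\res}{\mathord{\upharpoonright}}
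\newcommand{\eps}{\mathrel{\varepsilon}}

\title[Woodin's theorem for uncountable models]
{Woodin's theorem for uncountable models of fragments of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hierarchical form of Woodin's theorem on the universal algorithm is
known for countable models of extensions of $\IS{n+1}$, and for arbitrary
models of extensions of $\pa$. We prove it, with $\Sigma_n$-elementary
end-extensions, for models of any cardinality of the theories obtained by
adding $\Sigma_{m+2}$ axioms to $\IS{m}$, where $m>n$. The bound is optimal:
a single true $\Pi_{m+2}$ axiom can make the theorem fail in every
uncountable cardinality. We also characterise the extensions of $\IS{n}$
for which the theorem holds when arbitrary $\Sigma_n$-elementary extensions
are allowed. This determines its status for every induction and collection
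fragment containing elementary arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

\citet{woodin2011} constructed an algorithm whose output is provably finite,
but can be enlarged in any prescribed finite way by passing from a countable
model of $\pa$ to an end-extension. The result has since been carried over
to weaker theories and to higher levels of the arithmetical hierarchy
\citep{BE2017,blanck2021,blanck2026,hamkins2026}. Our point of departure is
the following version, from \citet[Section 4]{blanck2021}.

\begin{thm}\label{thm:blanck}
For every consistent, $\Sigma_{n+1}$-definable and $\Pi_n$-complete theory
$\T\supseteq\IS{n+1}$, some $\Sigma_{n+1}$-definable set $W$ has the
following properties. Provably in $\IS{n+1}+\ThN$, it is finite, and it is
empty if $\con_{\T,\Sigma_{n+1}}$ holds. Moreover, whenever $\mM$ is a
countable model of $\T$, $s\in M$, and $\mM\models W\subseteq s$, some
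$\Sigma_n$-elementary extension of $\mM$ satisfies $\T+W=s$.
\end{thm}

Countability matters here only if one asks, as Woodin did, for an
\emph{end}-extension. For extensions of $\pa$ it was eliminated by Enayat
and Shavrukov, using reflection and the arithmetised completeness theorem;
see \citet{BE2017}, and \citet[Theorem 18]{hamkins2026} for $n>0$. That
reflection is unavailable in finitely axiomatised theories. The
end-extension theorems for fragments, from \citet{BE2017} to the recent
\citet[Theorem C]{blanck2026}, are accordingly restricted to countable
models. (The latter paper also gives a negative answer to the closing
question of \citet{blanck2021}, which concerns infinite sets.)

This paper examines the two main hypotheses of Theorem~\ref{thm:blanck},
countability and $\Sigma_{n+1}$-induction. There are three results.

\begin{enumerate}
\item \emph{Every} model of $\T$, whatever its cardinality, has a proper
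$\Sigma_n$-elementary end-extension in which $W=s$. If $\T\vdash\IS{m}$, this
extension satisfies $\BS{m+1}$ and all $\Sigma_{m+2}$ theorems of $\T$
(Theorem~\ref{thm:main}). So it satisfies $\T$ itself when $\T$ consists of
$\IS{m}$ and $\Sigma_{m+2}$ axioms.
\item The class $\Sigma_{m+2}$ cannot be replaced by $\Pi_{m+2}$. For each
$m>n$ there is a $\Pi_{m+2}$ theorem $\theta$ of $\IS{m+1}$ such that, for
$\T=\IS{m}+\theta$, every candidate for $W$ fails in every uncountable
cardinality (Theorem~\ref{thm:sharp}).
\item If end-extensions are not required, then a suitably presented
$\T\supseteq\IS{n}$ has a provably finite set with Woodin's extension
property iff some extension of $\BS{n+1}$ has the same $\Pi_{n+1}$ theorems
as $\T$ and refutes a $\Sigma_{n+2}$ theorem of $\T$
(Theorem~\ref{thm:char}). In particular, $\BS{n+1}$ has no such set.
\end{enumerate}

The first result rests on a general principle for turning extensions into
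end-extensions, Theorem~\ref{thm:end}. Its proof makes only countably many
choices, however large the ground model is. For the theories just mentioned,
it also removes countability from the end-extension characterisation of
partial conservativity, and from Theorem C of \citet{blanck2026}.

\section{Notation and conventions}

Throughout, $n\geq 0$ is fixed. The language of arithmetic has a symbol for
$2^x$, which may occur in bounded formulae. Thus $\IS{0}$ is elementary
arithmetic, a definitional extension of $\mathrm{I}\Delta_0+\mathrm{exp}$,
and it is included in all theories considered. $\BS{m}$ is $\IS{0}$ plus
$\Sigma_m$-collection. The class $\Sigma_0(\Sigma_m)$ is the closure of
$\Sigma_m$ under connectives and bounded quantifiers, and $\Sat_{\Sigma_m}$
and $\Sat_{\Pi_m}$ are the usual partial satisfaction predicates. We write
$\Sigma_{m+1}$ formulae as $\exists z\,\pi$ with $\pi\in\Pi_m$, and call such
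a $z$ a \emph{witness}. The set of $\Pi_m$ theorems of $\T$ is $\Pi_m(\T)$.
A theory is \emph{$\Pi_n$-complete} if it proves the set $\ThN$ of true
$\Pi_n$ sentences.

Models are $\mM,\mN,\dots$, with domains $M,N,\dots$. We write $\mM\prec\mN$
for elementary extension and $\mM\prec_m\mN$ for $\Sigma_m$-elementary
extension; neither is assumed to be proper.

Tuples are coded by Cantor's pairing function $\langle x,y\rangle$, and
$x\eps a$ says that the $x$th binary digit of $a$ is $1$. Finite functions
are coded as sets of pairs: $(d)_x$ is the least $y$ with
$\langle x,y\rangle\eps d$, and is $0$ if there is none. Note that
$(d)_x\leq d$. Let $d\res a$ be the remainder of $d$ modulo $2^a$, and let
$2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$. For a formula $W(x)$, the expression
$W=s$ abbreviates $\forall x(W(x)\leftrightarrow x\eps s)$, and similarly
for $W\subseteq s$. ``$W$ is finite'' means $\exists s\,(W=s)$.

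A set of sentences is \emph{coded} in a non-standard model $\mM$ if its set
of G\"odel numbers is $\{k\in\omega:\mM\models k\eps a\}$ for some $a\in M$.
The sentences may contain countably many new constants, and names for a
fixed finite tuple of parameters from $M$. In the standard model, every set
counts as coded.

\begin{definition}
A theory $\T$ is \emph{$n$-presented} if it is a consistent extension of
$\IS{n}$ and comes with a $\Pi_n$ formula $\tau$ such that $\T\vdash\tau(k)$
if $k$ is an axiom of $\T$, and $\T\vdash\lnot\tau(k)$ otherwise.
\end{definition}

By Craig's trick, a consistent extension of $\IS{n}$ has such a presentation
if it is r.e., and also if it is $\Sigma_{n+1}$-definable and
$\Pi_n$-complete. Proofs in $\T$ are formalised using $\tau$. The resulting
proof relation is $\Sigma_0(\Sigma_n)$, and in models of $\T$ it is correct
about standard proofs. The formula $\Pr_{\T,\Sigma_{n+1}}(x)$ says that $x$
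is provable in $\T$ from a true $\Sigma_{n+1}$ sentence, and
$\con_{\T,\Sigma_{n+1}}$ is the associated consistency statement. Fix
$\beta_\T(z)\in\Pi_n$ such that
\[
 \IS{n}\vdash\lnot\con_{\T,\Sigma_{n+1}}\leftrightarrow\exists z\,\beta_\T(z).
\]

\begin{definition}
A $\Sigma_{n+1}$ formula $W(x)$ is \emph{universal} for $\T$ if $\T$ proves
that $W$ is finite and, whenever $\mM\models\T+W\subseteq s$ with $s\in M$,
some $\mK\succ_n\mM$ satisfies $\T+W=s$.
\end{definition}

The next definition describes how much of a theory our end-extensions
will satisfy.

\begin{definition}
For a theory $\s$, possibly with parameters, let $\s^\flat$ consist of
\begin{enumerate}
\item $\BS{m+1}$, for each $m\geq 0$ such that $\s\vdash\IS{m}$;
\item the $\Sigma_{m+2}$ theorems of $\s$, for each $m\geq 1$ such that
$\s\vdash\BS{m}$.
\end{enumerate}
The theory $\s$ is \emph{tame} if $\s^\flat\vdash\s$.
\end{definition}

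For $m\geq 1$, the result of adding any set of $\Sigma_{m+2}$ sentences to
$\IS{m}$ or to $\BS{m}$ is tame. So is every extension of $\pa$.

\section{Preliminary principles}

The statements labelled as Facts are known. They are followed by two lemmas
and by the end-extension theorem.

\subsection{Fragments and strong provability}

\begin{fact}[{\citealp[Chapters I.2 and IV.1]{HP1993}}]\label{fact:basic}
\mbox{}
\begin{enumerate}
\item $\IS{m+1}\vdash\BS{m+1}\vdash\IS{m}$. The theory $\IS{m}$ has a
$\Pi_{m+2}$ axiomatisation, and $\BS{m+1}$ has a $\Pi_{m+3}$ axiomatisation.
\item In $\IS{m}$, the $\Sigma_0(\Sigma_m)$ formulae are $\Delta_{m+1}$ and
obey the least number principle, and the bounded sets they define have
codes. In particular, they are absolute between models $\mM\prec_m\mK$ of
$\IS{m}$.
\item If $m\geq1$ and $\phi\in\Sigma_m$, then $\IS{m}$ proves
\[
\forall a\,\exists b\,\forall\bar x\leq a\,
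(\exists y\,\phi(\bar x,y)\rightarrow\exists y\leq b\,\phi(\bar x,y)).
\]
\item In a model of $\IS{m}$, the elements that are $\Sigma_{m+1}$-definable
without parameters form a $\Sigma_{m+1}$-elementary submodel. This submodel
satisfies $\IS{m}$, and the same definitions work in it.
\end{enumerate}
\end{fact}

Compactness, applied to the $\Pi_n$-diagram of $\mM$, gives the following.
It shows that universality need only be tested on countable models.

\begin{fact}\label{fact:diagram}
Let $\s(\bar v)$ be a set of formulae, and let $\bar s\in M$. Some
$\mK\succ_n\mM$ satisfies $\s(\bar s)$ iff $\mM\models\pi(\bar s)$ for every
$\Pi_{n+1}$ consequence $\pi(\bar v)$ of $\s(\bar v)$.
\end{fact}

\begin{fact}\label{fact:kreisel}
If $\T$ is $n$-presented, then every model of $\T$ has a
$\Sigma_n$-elementary extension satisfying $\T+\lnot\con_{\T,\Sigma_{n+1}}$.
\end{fact}

\begin{proof}
Write $\Box$ for $\Pr_{\T,\Sigma_{n+1}}$. Over $\T$ it satisfies L\"ob's
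conditions and provable $\Sigma_{n+1}$-completeness
\citep[cf.][Section 3.2]{blanck2021}. Suppose that
$\T\vdash\Box\bot\rightarrow\pi$ with $\pi\in\Pi_{n+1}$. Since
$\T\vdash\lnot\pi\rightarrow\Box\lnot\pi$, we get
$\T\vdash\Box\pi\rightarrow\pi$, so $\T\vdash\pi$ by L\"ob's theorem. Now
apply Fact~\ref{fact:diagram}.
\end{proof}

\begin{bibl}
This is Kreisel's argument for the $\Pi_1$-conservativity of inconsistency.
For the hierarchical statement, see \citet[Section 4]{blanck2021}.
\end{bibl}

\begin{fact}[{\citealp[I.4.33--34]{HP1993}}]\label{fact:reflection}
If $m>n$, then $\IS{m+1}\vdash\con_{\IS{m},\Sigma_{n+1}}$, where $\IS{m}$
has its natural presentation.
\end{fact}

\subsection{Combinatorial principles}

\begin{fact}[\citealp{hajek1993}]\label{fact:wkl}
Let $\mM\models\IS{n+1}$ have any cardinality. There is a family $\sX$ of
subsets of $M$, containing all $\Pi_n$-definable sets, such that
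$(\mM,\sX)\models\mathrm{WKL}_0$. That is, $(\mM,\sX)$ satisfies
$\Delta^0_1$-comprehension and $\Sigma^0_1$-induction, and every binary tree
in $\sX$ with nodes of every length in $M$ has a branch in $\sX$.
\end{fact}

\begin{bibl}
This is H\'ajek's $\omega$-interpretation of $\mathrm{WKL}_0$ in $\IS{1}$,
relativised to the complete $\Sigma_n$ set. It rests on the low basis
theorem of \citet[Chapter I.3(b)]{HP1993}; see \citet{wong2016} for another
proof. Since $\sX$ is given by an interpretation, countability plays no role.
\end{bibl}

\begin{fact}\label{fact:ramsey}
For each $r\geq1$ there is a $k\in\omega$ such that $\IS{1}$ proves: for all
$x\geq1$, every colouring with $x$ colours of the $r$-element subsets of a
set of size at least $2_k(x)$ has a homogeneous set of size $x$.
\end{fact}

\begin{bibl}
The bound is that of \citet{ER1952}. For fixed $r$, their counting argument
formalises directly.
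\end{bibl}

\subsection{Model theory of arithmetic}

For subsets $D$ and $G$ of a model, put
\[
 H(D,G)=\{(d)_g:d\in D,\ g\in G\}.
\]

\begin{lem}\label{lem:hull}
Let $\mC\prec\mD\prec\mK\models\IS{m}$. Let $G\subseteq K$ be non-empty and
closed under pairing, and suppose that each element of $G$ lies below an
element of $D$. Then $D\cup G\subseteq H(D,G)$, and
\[
 N=\{x\in H(D,G): x\leq c\text{ for some }c\in C\}
\]
is the domain of a submodel $\mN$ of $\mK$ such that:
\begin{enumerate}
\item $\mN\prec_m\mK$ and $\mN\models\IS{m}$;
\item if $C$ has an upper bound in $D$, then $\mN\models\BS{m+1}$;
\item if $\mK\models\BS{m+1}$, then every $\Sigma_{m+3}$ sentence with
parameters from $C$ that holds in $\mK$ holds in $\mN$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $H$ for $H(D,G)$. Constant functions and identity functions on
intervals $[0,b]$, with $b\in D$, show that $D\cup G\subseteq H$.

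Let $F$ be a function, definable in $\mK$ without parameters, whose graph
is $\Sigma_0(\Sigma_m)$ and which is bounded by a term. Then $H$ is closed
under $F$. Indeed, given arguments $(d_1)_{g_1},\dots,(d_r)_{g_r}$, put
$g=\langle g_1,\dots,g_r\rangle\in G$ and choose $b\in D$ above $g$. The
function
\[
 \langle z_1,\dots,z_r\rangle\mapsto F((d_1)_{z_1},\dots,(d_r)_{z_r})
\]
on $[0,b]$ has a code $d$ in $\mK$. By elementarity we can take $d\in D$,
and the required value is $(d)_g$. It follows that $H$ and its initial
segment $N$ are submodels, that they are closed under predecessor, and that:
\begin{enumerate}
\item[$(\ast)$] if $\phi(y)\in\Sigma_0(\Sigma_m)$ has parameters in $H$, and
$\mK\models\exists y\leq z\,\phi(y)$ for some $z\in H$, then the least
solution of $\phi$ in $\mK$ belongs to $H$.
\end{enumerate}

1. By $(\ast)$, $\mN\prec_0\mK$. Let $m\geq1$, and let $\phi(y)\in\Sigma_m$
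have parameters in $N$ and a solution in $\mK$. By
Fact~\ref{fact:basic}.3 and $\mC\prec\mK$, it has a solution below an element
of $C$, and so one in $N$ by $(\ast)$. The Tarski--Vaught test gives
$\mN\prec_m\mK$. For every $m\geq0$, $(\ast)$ now yields the least number
principle for $\Pi_m$ formulae in $\mN$, so $\mN\models\IS{m}$.

2. Suppose that $\mN\models\forall x\leq a\,\exists y\,\pi(x,y)$, where
$\pi\in\Pi_m$ has parameters in $N$. Call $z$ a \emph{bound} if
$\mK\models\forall x\leq a\,\exists y\leq z\,\pi(x,y)$. If $z\in H$ is not a
bound, then the least counterexample $x\leq a$ is in $H$, hence in $N$. It
has a witness $y\in N$, necessarily above $z$, so $z\in N$. Therefore an
element of $D$ above $C$ is a bound. By $(\ast)$, the least bound $z$ is in
$H$. Either $z=0$ or $z-1$ is not a bound, so $z\in N$. A last application of
$(\ast)$ gives $\mN\models\forall x\leq a\,\exists y\leq z\,\pi(x,y)$.

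3. Suppose that $\mK\models\exists w\,\forall x\,\exists y\,\pi(w,x,y)$,
where $\pi\in\Pi_m$ has parameters in $C$. Choose such a $w$ in $C$. Given
$x\in N$, choose $c\in C$ above $x$. By collection and elementarity, some
$c'\in C$ bounds witnesses $y$ for all arguments up to $c$. By $(\ast)$ and
item 1, $\mN\models\exists y\,\pi(w,x,y)$.
\end{proof}

\begin{bibl}
The lemma assembles familiar arguments about cuts and cofinal extensions;
see \citet{PK1978} and \citet[Chapters 7 and 10]{kaye1991}. The hull is a
form of coded ultrapower. Such ultrapowers are applied to fragments by
\citet{BCWWY2021}, and in combination with $\mathrm{WKL}_0$, over countable
models, by \citet{sun2024}.
\end{bibl}

Now fix $\mM\models\IS{n+1}$ and a family $\sX$ as in Fact~\ref{fact:wkl}.
If $\mM$ is standard, let $\sX$ consist of all subsets of $\omega$. Let
$\Delta$ be the set of $\Pi_n$ sentences with parameters that hold in $\mM$,
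so that the models of $\Delta$ are, up to isomorphism, the
$\Sigma_n$-elementary extensions of $\mM$. For $X\in\sX$ and $a\in M$, let
$X\res a$ be the element of $M$ coding $X\cap[0,a)$. For a new constant $e$,
let $[e:X]$ be the set of sentences
\[
 \{\,e\res a=X\res a : a\in M\,\}.
\]
These sentences fix all the binary digits of $e$ whose positions lie in $M$.
The next lemma does this in a single step, regardless of the size of $M$.

\begin{lem}\label{lem:step}
Let $\Theta$ be an extension of $\IS{n}$ that is coded in $\mM$, with
parameters $\bar s\in M$. Let $e_0,\dots,e_k$ be new constants, which may
occur in $\Theta$, and let $X_0,\dots,X_{k-1}\in\sX$. If
$\Theta+\Delta+\bigcup_{i<k}[e_i:X_i]$ is consistent, then so is
$\Theta+\Delta+\bigcup_{i\leq k}[e_i:X_i]$ for some $X_k\in\sX$.
\end{lem}

\begin{proof}
Let $\mK$ be a model of the first theory. If $\mM$ is standard, take
$X_k=\{x\in\omega:\mK\models x\eps e_k\}$. So assume that $\mM$ is
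non-standard.

Call a $\Pi_n$ formula $\psi(x,y,\bar v,z_0,\dots,z_k)$
\emph{$j$-forbidden} if there is a proof $\leq j$ from $\Theta$ of
\begin{equation}\label{eq:forbidden}
 \forall x\,\forall y\,\lnot\psi(x,y,\bar s,e_0\res x,\dots,e_k\res x).
\end{equation}
Using a code for $\Theta$, this makes sense in $\mM$ for every $j\in M$, and
for standard $j$ it has its real meaning. Let $Y_j$ be the set of binary
strings $\eta$ in $\mM$ such that
\[
 \mM\models\lnot\Sat_{\Pi_n}(\psi,a,b,\bar s,
 X_0\res a,\dots,X_{k-1}\res a,\eta\res a)
\]
for all $j$-forbidden $\psi$ and all $a,b$ not exceeding the length of
$\eta$. Here $\eta\res a$ is the number whose binary digits are the first
$a$ entries of $\eta$. Each $Y_j$ is a tree, and
$\{\langle j,\eta\rangle:\eta\in Y_j\}$ belongs to $\sX$ by
$\Delta^0_1$-comprehension.

Let $j$ be standard, and let $\ell\in M$. We show that $Y_j$ has a node of
length $\ell$. Put $p_i=X_i\res\ell$ for $i<k$. The element $e_k\res\ell$
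shows that $\mK$ satisfies
\[
 \exists z<2^\ell\;\forall x,y\leq\ell\;\bigwedge_\psi
 \lnot\psi(x,y,\bar s,p_0\res x,\dots,p_{k-1}\res x,z\res x),
\]
where $\psi$ ranges over the finitely many $j$-forbidden formulae. This is a
$\Sigma_0(\Sigma_n)$ statement with parameters in $M$. By
Fact~\ref{fact:basic}.2 it holds in $\mM$, which gives the node.

The statement ``$Y_j$ has nodes of every length'' is $\Pi^0_1$ in
$(\mM,\sX)$. By overspill it holds for some non-standard $j$. Let
$X_k\in\sX$ be a set whose characteristic function is a branch through
this $Y_j$.

Suppose that $\Theta+\Delta+\bigcup_{i\leq k}[e_i:X_i]$ is inconsistent.
Over $\IS{0}+\Delta$, the equation $e_i\res a=X_i\res a$ implies the
corresponding equations for all smaller $a$. So, for a single $a\in M$, the
equations $e_i\res a=X_i\res a$ with $i\leq k$ are inconsistent with
$\Theta$ and a finite part of $\Delta$. Write the conjunction of that finite
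part as a $\Pi_n$ formula
\[
 \psi(a,b,\bar s,X_0\res a,\dots,X_k\res a),
\]
packing all remaining parameters into $b$ and including any equalities that
hold between the displayed ones. Since $\Theta$ mentions no elements of $M$
other than $\bar s$, generalisation on constants shows that $\Theta$ proves
\eqref{eq:forbidden}. Hence $\psi$ is $j$-forbidden. But the displayed
instance of $\psi$ is true in $\mM$, so the sufficiently long initial
segments of the branch are not in $Y_j$, a contradiction.
\end{proof}

\begin{thm}[End-extension theorem]\label{thm:end}
Let $\mM\models\IS{n+1}$ have any cardinality, and let $\s$ be an extension
of $\IS{n}$ that is coded in $\mM$, with parameters $\bar s\in M$. Suppose
that some $\Sigma_n$-elementary extension of $\mM$ satisfies $\s$. Then:
\begin{enumerate}
\item some proper $\Sigma_n$-elementary end-extension of $\mM$ satisfies
$\s^\flat$;
\item if $\mM$ is countable, some proper $\Sigma_n$-elementary end-extension
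of $\mM$ satisfies $\s$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Take new constants $c_i$ and $d_i$ for $i\in\omega$. Let $\Theta$ consist
of $\s$ and:
\begin{enumerate}
\item[(a)] a Henkin axiom $\exists x\,\phi(x)\rightarrow\phi(c_i)$ for each
formula $\phi(x)$ whose constants are among $\bar s,c_0,c_1,\dots$;
\item[(b)] the sentences $c_i<d_0$ for $i\in\omega$;
\item[(c)] a Henkin axiom $\exists x\,\phi(x)\rightarrow\phi(d_i)$ for each
formula $\phi(x)$ whose constants are among $\bar s,c_0,d_0,c_1,d_1,\dots$.
\end{enumerate}
In (a) and (c) the index $i$ is assigned to $\phi$ recursively and
injectively, is positive, and exceeds all indices occurring in $\phi$. Then
$\Theta$ is coded in $\mM$. Every model of $\s$, with any value for $c_0$,
expands to a model of any given finite part of $\Theta$. Interpreting $c_0$
as $2^a-1$ for large $a\in M$, we see by compactness that
$\Theta+\Delta+[c_0:M]$ is consistent.

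List the new constants as $e_0=c_0,e_1,e_2,\dots$, and put $X_0=M$. Repeated
use of Lemma~\ref{lem:step} gives sets $X_1,X_2,\dots$ and a model
\[
 \mK\models\Theta+\Delta+\bigcup_{i\in\omega}[e_i:X_i].
\]
Thus $\mM\prec_n\mK\models\s$. Let $C$ be the set of values of the $c_i$,
and $D$ the set of values of all the $e_i$. By the Henkin axioms,
$\mC\prec\mD\prec\mK$ and $\bar s\in C$. The element $c_0$ lies above $M$,
and $d_0$ lies above $C$. Moreover,
\begin{equation}\label{eq:pieces}
 d\res a\in M\qquad\text{for all }d\in D\text{ and }a\in M.
\end{equation}

Let $\mN$ be given by Lemma~\ref{lem:hull} with $G=M$. Its definition does
not depend on $m$, so the lemma applies for every $m$ with
$\s\vdash\IS{m}$. Items 2 and 3 of the lemma give $\mN\models\s^\flat$.
Since $M\cup\{c_0\}\subseteq N$ and $\mN\prec_n\mK$, the model $\mN$ is a
proper $\Sigma_n$-elementary extension of $\mM$.

To see that it is an end-extension, suppose that $(d)_a\leq b$, where
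$d\in D$ and $a,b\in M$. Put $d'=d\res(\langle a,b\rangle+1)$. Then
$(d)_a=(d')_a$. By \eqref{eq:pieces} we have $d'\in M$, and so $(d')_a\in M$.

2. Start instead from $\Theta=\s$ and $[e_0:M]$. List as
$\phi_1(x),\phi_2(x),\dots$ all formulae with parameters from $M$ and
constants $e_i$, in such a way that $\phi_k$ mentions $e_i$ only for $i<k$.
At step $k$, add $\exists x\,\phi_k(x)\rightarrow\phi_k(e_k)$ to $\Theta$.
This preserves consistency, and $\Theta$ remains coded, with finitely many
parameters. Then choose $X_k$ by Lemma~\ref{lem:step}. In a model of the
resulting theory, the $e_k$ form an elementary submodel properly containing
$M$. If $e_k\leq a\in M$, then $e_k=e_k\res a\in M$.
\end{proof}

\begin{bibl}
Item 2 is essentially known, and is usually derived from Friedman's
embedding theorem; see \citet{guaspari1979}, \citet{BE2017}, and
\citet[Section 3.3]{blanck2021}. The use of overspill and a tree to find the
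trace of a new element, in Lemma~\ref{lem:step}, follows the pattern of the
self-embedding theorem of \citet{tanaka1997}.
\end{bibl}

Together with Fact~\ref{fact:diagram}, the theorem has the following
consequence. It applies, for example, with $\s=\IS{n+1}$ and with $\s=\pa$.

\begin{cor}
Let $\s$ be a tame r.e.\ extension of $\IS{n}$. A model of $\IS{n+1}$, of
any cardinality, has a proper $\Sigma_n$-elementary end-extension satisfying
$\s$ iff it satisfies $\Pi_{n+1}(\s)$.
\end{cor}

\section{Applications}

We first construct the universal formula. The method of decreasing proof
codes is Shavrukov's, as presented by \citet{blanck2021}, and has its roots
in \citet{berarducci1990} and \citet{japaridze1994}. The one change is that
the algorithm may act only at certain stages. This will later allow us to
prove finiteness without $\Sigma_{n+1}$-induction.

\begin{definition}
A $\Sigma_0(\Sigma_n)$ formula $\chi(x)$ is a \emph{clock} for $\T$ if, for
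all $\mM\models\T$ and $a\in M$, some $\mK\succ_n\mM$ satisfies
$\T+\exists x\geq a\,\chi(x)$.
\end{definition}

By Fact~\ref{fact:kreisel}, the formula $\exists z\leq x\,\beta_\T(z)$ is a
clock for any $n$-presented $\T$. We denote it by $\chi_\T(x)$.

\begin{lem}\label{lem:algorithm}
Let $\T$ be $n$-presented, and let $\chi$ be a clock for $\T$. There is a
$\Sigma_{n+1}$ formula $W(x)$ such that:
\begin{enumerate}
\item $\IS{n}$ plus the least number principle for parameter-free
$\Sigma_{n+1}$ formulae proves that $W$ is finite;
\item $\IS{n}$ proves that $W$ is finite if $\chi$ is bounded, and that $W$
is empty if $\chi$ is;
\item if $\mM\models\IS{n}+\Pi_{n+1}(\T)+W\subseteq s$ with $s\in M$, then
some $\mK\succ_n\mM$ satisfies $\T+W=s$.
\end{enumerate}
\end{lem}

\begin{proof}
By the diagonal lemma, the construction may refer to the G\"odel number of
$W$. A \emph{request at stage $x$} is a pair $(k,s)$ with $k,s\leq x$ such
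that, for some $\Sigma_{n+1}$ formula $\sigma(v)$, the number $k$ is a proof
in $\T$ of
\begin{equation}\label{eq:request}
 \forall v\,(\sigma(v)\rightarrow W\neq v),
\end{equation}
and $\Sat_{\Sigma_{n+1}}(\sigma,s)$ has a witness $\leq x$.

Put $r_0=\infty$ and $w_0=\emptyset$. If $\chi(x)$ holds and there is a
request $(k,s)$ at stage $x$ with $k<r_x$ and $w_x\subseteq s$, let
$(r_{x+1},w_{x+1})$ be the lexicographically least such request. Otherwise
let $(r_{x+1},w_{x+1})=(r_x,w_x)$. The recursion step is
$\Sigma_0(\Sigma_n)$, and the history up to stage $x$ has a code bounded by
a term in $x$. So $r_x$ and $w_x$ are provably total in $\IS{n}$, with
$\Sigma_0(\Sigma_n)$ graphs. Let $W$ be a $\Sigma_{n+1}$ formula with
\[
 \IS{n}\vdash W(y)\leftrightarrow\exists x\,(y\eps w_x).
\]

Provably in $\IS{n}$, $w_x$ increases under inclusion, $r_x$ does not
increase, and $w_{x+1}\neq w_x$ only if $\chi(x)$ and $r_{x+1}<r_x$. This
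gives item 2. For item 1, the finite values of $r$ form a parameter-free
$\Sigma_{n+1}$ set. If it is empty then so is $W$, and if $r_x$ is its least
element then $W=w_x$.

Next, $r$ takes no standard value in any model of $\T$. Otherwise let
$k=r_x$ be the least standard value, and let $s=w_x$. Then $k$ is the least
of all values of $r$, so $W=s$. On the other hand, $(k,s)$ is a request.
Being standard, $k$ is a real proof in $\T$ of a sentence
\eqref{eq:request}, and $\sigma(s)$ holds in the model. So $W\neq s$, a
contradiction.

Suppose that item 3 fails for $\mM$ and $s$. By Fact~\ref{fact:diagram},
there are $\sigma\in\Sigma_{n+1}$ with $\mM\models\sigma(s)$ and a proof
$k\in\omega$ of \eqref{eq:request} in $\T$. Choose $a\in M$ above $k$, $s$,
and a witness for $\Sat_{\Sigma_{n+1}}(\sigma,s)$. By
Fact~\ref{fact:diagram} and the definition of a clock, there is a model
$\mK\succ_n\mM$ of $\T$ in which $\chi(x)$ holds for some $x\geq a$. Take the
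least such $x$. The value $w_a$ is the same in $\mM$ and $\mK$, so in $\mK$
we have $w_x=w_a\subseteq s$. Moreover, $(k,s)$ is a request at stage $x$,
and $k<r_x$ by the preceding paragraph. Therefore $r_{x+1}\leq k$, which
contradicts that same paragraph.
\end{proof}

We can now prove the main result. It contains Theorem~\ref{thm:blanck}, as
well as the version for arbitrary models of extensions of $\pa$. The ground
model need not satisfy all of $\T$.

\begin{thm}\label{thm:main}
Let $\T$ be an $n$-presented extension of $\IS{n+1}$. There is a
$\Sigma_{n+1}$ formula $W(x)$, universal for $\T$, such that:
\begin{enumerate}
\item $\IS{n+1}\vdash$ ``$W$ is finite'';
\item $\IS{n}\vdash\con_{\T,\Sigma_{n+1}}\rightarrow W=\emptyset$;
\item if $\mM\models\IS{n+1}+\Pi_{n+1}(\T)$ has any cardinality, $s\in M$,
and $\mM\models W\subseteq s$, then $\mM$ has a proper $\Sigma_n$-elementary
end-extension satisfying $\T^\flat+W=s$.
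\end{enumerate}
If $\T$ is tame, or if $\mM$ is countable, then item 3 holds with $\T$ in
place of $\T^\flat$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:algorithm} to the clock $\chi_\T$. This gives
universality and items 1 and 2. For item 3, let $\s$ be $\T+W=s$. Since
$\mM\models\Pi_{n+1}(\T)$, the formula $\tau$ defines the real axioms of
$\T$ on the standard part of $\mM$, so $\s$ is coded in $\mM$. By
Lemma~\ref{lem:algorithm}.3, Theorem~\ref{thm:end} applies to $\s$. Finally,
$\s\vdash\BS{n+1}$ and the sentence $W=s$ is $\Pi_{n+2}$, so
$\s^\flat\vdash\T^\flat+W=s$. The last assertion follows from the definition
of tameness and from Theorem~\ref{thm:end}.2.
\end{proof}

The same method applies when the target set is allowed to be infinite.

\begin{cor}
Let $\T$ be a consistent, tame, r.e.\ extension of $\IS{n+1}$. There is a
$\Sigma_{n+1}$ formula $\gamma(x)$, provably empty in
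$\IS{n+1}+\con_{\T,\Sigma_{n+1}}$, with the following property. For each
$\sigma(x)\in\Sigma_{n+1}$, every model of $\T$ in which $\gamma$ is finite
and contained in $\sigma$ has a proper $\Sigma_n$-elementary end-extension
satisfying $\T+\forall x(\gamma(x)\leftrightarrow\sigma(x))$.
\end{cor}

\begin{proof}
\citet[Theorem C]{blanck2026} provides such a $\gamma$ for countable models,
without the requirement of properness. Given an arbitrary model $\mM$ as in
the statement, apply his theorem to a countable elementary submodel. By
Fact~\ref{fact:diagram}, $\mM$ itself then has a $\Sigma_n$-elementary
extension satisfying $\T+\forall x(\gamma(x)\leftrightarrow\sigma(x))$. This
theory is tame, as the added axiom is $\Pi_{n+2}$. Now use
Theorem~\ref{thm:end}.
\end{proof}

For uncountable models, $\T^\flat$ cannot in general be replaced by $\T$.
The idea of the counterexample is to let the theory assert that there is a
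definable injection of $[0,u(a)]$ into $[0,a)$, where $u(a)$ grows when a new
$\Sigma_{n+1}$ fact below $a$ becomes true. If the actual cardinality of
initial segments jumps just after $u(a)$, an end-extension cannot accommodate
such growth. The jumps are produced with indiscernibles, in the manner of
\citet{PM1979}. For the interplay between cardinalities and definable
injections in fragments, see also \citet{BCWWY2021}.

\begin{thm}\label{thm:sharp}
Let $m>n$. There is a $\Pi_{m+2}$ sentence $\theta$, provable in $\IS{m+1}$,
such that $\T=\IS{m}+\theta$ has the following properties.
\begin{enumerate}
\item Let $\kappa$ be an uncountable cardinal, and let $W(x)\in\Sigma_{n+1}$
be provably finite in $\T+\ThN$. There are a model $\mM\models\T+\ThN$ of
cardinality $\kappa$ and an element $b\in M$ such that no
$\Sigma_n$-elementary end-extension of $\mM$ satisfies $\T+W(b)$.
\item Some model of $\T+\ThN$ of cardinality $\aleph_\omega$ has no proper
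$\Sigma_n$-elementary end-extension satisfying $\T$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The sentence.} Work in $\IS{m}$, and note that $m\geq1$. For
$1\leq j\leq m$, let $t_j(a)<2^a$ be the code of
$\{\langle e,y\rangle<a:\Sat_{\Sigma_j}(e,y)\}$, and put
\[
 t(a)=\sum_{j=1}^m t_j(a)\,2^{(m-j)a}<2^{ma}.
\]
Thus $t(a)$ is ordered as the tuple $(t_1(a),\dots,t_m(a))$ is ordered
lexicographically. Put
\[
 h(a,z)=2_{a(z+1)}(a),\qquad u(a)=h(a,t(a)),\qquad
 v(a)=h(a,t(a)+1)=2_a(u(a)).
\]
Let $A$ be the set of numbers obtained from $1$ by iterating
$a\mapsto h(a,2^{ma}+1)$. Then $A$ is unbounded, and
\begin{equation}\label{eq:sparse}
 \text{if $a<a'$ are in $A$, then $2_a(v(a))\leq a'$.}
\end{equation}
Both $h$ and $A$ are primitive recursive, hence absolute under $\prec_0$
between models of $\IS{1}$. The functions $t,u,v$ are total and have
$\Sigma_{m+1}$ graphs, so they are absolute under $\prec_m$ between models of
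$\IS{m}$.

Let $\Phi(\langle e,p\rangle,y)$ say that $y$ is the first coordinate of the
least pair $\langle y',z\rangle$ such that $z$ witnesses
$\Sat_{\Sigma_{m+1}}(e,p,y')$. In $\IS{m}$, the formula $\Phi$ is
$\Sigma_{m+1}$ and defines a partial function. If $y$ is the unique solution
of a $\Sigma_{m+1}$ formula $\phi(p,y)$, then
$\Phi(\langle\ulcorner\phi\urcorner,p\rangle,y)$ holds. Write $\beta$ for
$\beta_{\IS{m}}$, and let $\theta$ be a $\Pi_{m+2}$ sentence equivalent in
$\IS{m}$ to
\[
 \forall a\in A\,\bigl(\exists z\leq a\,\beta(z)\rightarrow
 \forall y\leq u(a)\,\exists x<a\,\Phi(x,y)\bigr).
\]
By Fact~\ref{fact:reflection}, $\IS{m+1}$ proves $\forall z\,\lnot\beta(z)$,
and hence $\theta$.

\medskip
\emph{The models.} Apply Fact~\ref{fact:kreisel} to
$\mathbb{N}\models\IS{m}$, and then apply Fact~\ref{fact:basic}.4. This gives
a countable model $\mB\models\IS{m}+\ThN+\exists z\,\beta(z)$ in which every
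element $d$ satisfies $\Phi(k,d)$ for some $k\in\omega$. In models of $\ThN$,
all solutions of $\beta$ are non-standard.

Choose elements $a_0<a_1<\cdots$ of $A$, cofinal in $\mB$, with $a_0$ above a
solution of $\beta$. We are free to take $a_0$ as large as we like. Put
$u_i=u(a_i)$ and $v_i=v(a_i)$, computed in $\mB$. Let
$\kappa_0,\kappa_1,\dots$ be cardinals, to be specified later.

Call a $\mB$-finite subset of $[0,v_i)$ \emph{$i$-large} if its size in $\mB$
exceeds $2_l(u_i)$ for all $l\in\omega$. Since $a_i$ is non-standard,
$[0,v_i)$ is $i$-large. Let $X$ be $i$-large, and let $F\in B$ be a colouring
of the $r$-element subsets of $[0,v_i)$ with values below $2_2(u_i)$, where
$1\leq r<\omega$. Take $k$ from Fact~\ref{fact:ramsey}, and let $x$ be
greatest such that $2_k(x)$ is at most the size of $X$. Then $x>2_l(u_i)$
for all $l\in\omega$. So $X$ has an $i$-large subset that is homogeneous
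for $F$.

There are only countably many such colourings. Hence for each $i$ there is a
decreasing sequence of $i$-large sets such that each colouring is constant on
one of them. By compactness, there are $\mK\succ\mB$ and, for each $i$, a set
$G_i\subseteq K$ of cardinality $\kappa_i$ which is contained in every member
of the $i$th sequence, as interpreted in $\mK$. Thus the elements of $G_i$
are below $v_i$, and:
\begin{enumerate}
\item[$(\dagger)$] if $F\in B$ colours the $r$-element subsets of $[0,v_i)$
with values below $2_2(u_i)$, then its value on each $r$-element subset of
$G_i$ belongs to $B$.
\end{enumerate}

Let $P_i$ be the closure of $\{0\}\cup\bigcup_{j<i}G_j$ under pairing. Then
$P_0=\{0\}$, and for $i>0$ each element of $P_i$ is below a standard power of
$v_{i-1}$. By \eqref{eq:sparse}, all elements of $P_i$ are below $u_i$. Put
$M=H(B,\bigcup_iP_i)$. By Lemma~\ref{lem:hull} with $\mC=\mD=\mB$, we have
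$\mM\prec_m\mK$ and $\mM\models\IS{m}$. So $\mB\prec_m\mM\models\ThN$, and
$B$ is cofinal in $M$.

We claim that
\begin{equation}\label{eq:support}
 \text{every $y\in M$ with $y\leq u_i$ belongs to $H(B,P_i)$.}
\end{equation}
It suffices to show that if such a $y$ is in $H(B,P_{j+1})$ with $j\geq i$,
then it is in $H(B,P_j)$. Write $y=f(p,g_1,\dots,g_r)$, where $p\in P_j$,
the elements $g_1<\dots<g_r$ are in $G_j$, and $f$ is composed of pairing,
projections, and a function $z\mapsto(d)_z$ with $d\in B$. In $\mB$, let
$F(x_1,\dots,x_r)$ be the code of the function
\[
 p'\mapsto\min\{f(p',x_1,\dots,x_r),\,u_j\}\qquad(p'\leq u_j).
\]
This code is below $2^{\langle u_j,u_j\rangle+1}\leq2_2(u_j)$. So
$d'=F(g_1,\dots,g_r)$ belongs to $B$, by $(\dagger)$ if $r\geq1$ and
trivially if $r=0$. Since $p,y\leq u_j$, we have $y=(d')_p$. This proves
\eqref{eq:support}.

Writing $\|a\|$ for the actual cardinality of $\{y\in M:y\leq a\}$, we obtain
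\begin{equation}\label{eq:card}
 \|a_i\|\leq\|u_i\|\leq\aleph_0+\sum_{j<i}\kappa_j,\qquad
 \|v_i\|\geq\kappa_i,\qquad |M|=\aleph_0+\sum_{j<\omega}\kappa_j.
\end{equation}

Next we check that $\mM\models\theta$. Let $a$ belong to $A$ in $\mM$ and
bound a solution of $\beta$, so that $a$ is non-standard. Let $y\leq u(a)$,
and let $i$ be least with $a\leq a_i$. By \eqref{eq:sparse}, $u(a)\leq u_i$.
So \eqref{eq:support} gives $y=(d)_p$ with $d\in B$ and $p\in P_i$. For every
$e\in\omega$ we have $\langle e,p\rangle<a$. This is clear if $i=0$, and
otherwise it follows from $a_{i-1}<a$ and \eqref{eq:sparse}. Choose
$k\in\omega$ with $\mB\models\Phi(k,d)$. This $\Sigma_{m+1}$ statement
persists to $\mM$. Hence $y$ is the unique solution in $\mM$ of the
$\Sigma_{m+1}$ formula
\[
 \exists z\,(\Phi(k,z)\land y=(z)_p).
\]
Therefore $\mM\models\Phi(\langle e,p\rangle,y)$ for some $e\in\omega$, as
required.

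\medskip
\emph{The end-extensions.} Let $\mN\models\T$ be a $\Sigma_n$-elementary
end-extension of $\mM$, and suppose that
$\kappa_i>\aleph_0+\sum_{j<i}\kappa_j$. Then $t^\mN(a_i)\leq t^\mM(a_i)$.
For otherwise $u^\mN(a_i)\geq v_i$. In $\mN$, the element $a_i$ still belongs
to $A$ and bounds a solution of $\beta$. So, by $\theta$, the partial function
$\Phi^\mN$ maps a subset of $[0,a_i)$ onto $[0,v_i]$. These intervals are the
same in $\mM$ and $\mN$, which contradicts \eqref{eq:card}.

If, in addition, $1\leq j\leq m$ and $\mM\prec_{j-1}\mN$, then the two models
agree on $t_l(a_i)$ for $l<j$, and $t_j^\mM(a_i)\subseteq t_j^\mN(a_i)$. A
proper inclusion would give $t^\mN(a_i)>t^\mM(a_i)$. Hence, for such $i$ and
for $1\leq j\leq m$,
\begin{equation}\label{eq:frozen}
 \mM\prec_{j-1}\mN\quad\text{implies}\quad t_j^\mM(a_i)=t_j^\mN(a_i).
\end{equation}

For item 1, choose $b\in B$ with $\mB\models\lnot W(b)$, and take
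$a_0>\langle\ulcorner W\urcorner,b\rangle$. Let $\kappa_0=\kappa$, and let
$\kappa_i=0$ for $i>0$. Since $m\geq n+1$, we have $\mM\models\lnot W(b)$.
Now \eqref{eq:frozen} with $i=0$ and $j=n+1$ gives $\mN\models\lnot W(b)$.

For item 2, let $\kappa_i=\aleph_{i+1}$. Then \eqref{eq:frozen} holds for all
$i$. As the $a_i$ are cofinal in $M$, induction on $j$ gives
$\mM\prec_m\mN$. Suppose that $c\in N\setminus M$. Since $\mM\models\theta$,
for every $y\leq u_0$ there is an $x<a_0$ such that $\Phi(x,y)$ has a witness
below $c$ in $\mN$. Sending $y$ to the least such $x$ defines a
$\Sigma_0(\Sigma_m)$ injection of $[0,u_0]$ into $[0,a_0)$ in $\mN$. This
injection has a code, and $u_0\geq a_0$, contrary to the finite pigeonhole
principle. Hence $\mN=\mM$.
\end{proof}

Taking $s=W\cup\{b\}$ in item 1, we see that the end-extension form of
Woodin's theorem fails in every uncountable cardinality. It does so both for
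the sound, finitely axiomatisable theory $\T$ and for the theory $\T+\ThN$,
which satisfies all the hypotheses of Theorem~\ref{thm:blanck}.

Finally, we turn to the amount of induction. If end-extensions are not
required, there is an exact criterion.

\begin{thm}\label{thm:char}
For an $n$-presented theory $\T$, the following are equivalent:
\begin{enumerate}
\item some $\Sigma_{n+1}$ formula is universal for $\T$;
\item some theory $\tU\supseteq\BS{n+1}$ with
$\Pi_{n+1}(\tU)=\Pi_{n+1}(\T)$ refutes a $\Sigma_{n+2}$ theorem of $\T$.
\end{enumerate}
If they hold, the universal formula $W$ can be chosen so that $\IS{n}$ proves
$\con_{\T,\Sigma_{n+1}}\rightarrow W=\emptyset$.
\end{thm}

\begin{proof}
$1\Rightarrow2$. Let $W$ be universal, and let $\tU$ be
\[
 \BS{n+1}+\Pi_{n+1}(\T)+\text{``$W$ is unbounded''}.
\]
It refutes ``$W$ is bounded'', which is a $\Sigma_{n+2}$ theorem of $\T$. By
Fact~\ref{fact:diagram}, it remains to show that every $\mM_0\models\T$ has a
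$\Sigma_n$-elementary extension satisfying $\tU$.

Given $\mM_i\models\T$, take an elementary extension containing an element
$b$ above $M_i$, and apply universality to $s=W\cup\{b\}$. This gives a model
$\mM_{i+1}\succ_n\mM_i$ of $\T+W(b)$. The union $\mC$ of the resulting chain
is a $\Sigma_n$-elementary extension of each $\mM_i$, and therefore
\begin{equation}\label{eq:chain}
 \mC\models\Pi_{n+2}(\T)+\text{``$W$ is unbounded''}.
\end{equation}
In particular, $\mC\models\IS{n}$. Let $\mK\succ\mC$ contain an element above
$C$, and let $\mN$ be the initial segment of $\mK$ in which $C$ is cofinal.
Lemma~\ref{lem:hull}, with $\mD=\mK$ and $G=\{0\}$, gives $\mN\prec_n\mK$ and
$\mN\models\BS{n+1}$. So $\mN\models\Pi_{n+1}(\T)$ and $\mC\prec_n\mN$. By
cofinality, $W$ is unbounded in $\mN$. Thus $\mM_0\prec_n\mN\models\tU$.

$2\Rightarrow1$. Let $\rho\in\Pi_n$ be such that
$\forall p\,\exists y\,\rho(p,y)$ is provable in $\tU$ and refutable in $\T$.
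Define $\chi$ by recursion in $\IS{n}$, so that
\[
 \chi(x)\leftrightarrow\chi_\T(x)\land\forall x'<x\,
 \bigl(\chi(x')\rightarrow\forall p\leq x'\,\exists y\leq x\,\rho(p,y)\bigr).
\]
Quantifying over codes for subsets of $[0,x]$, we can take $\chi$ to be
$\Sigma_0(\Sigma_n)$. If $\forall y\,\lnot\rho(p,y)$, then at most one
$x\geq p$ satisfies $\chi$. Hence $\T$ proves that $\chi$ is bounded.

On the other hand, $\tU+\lnot\con_{\T,\Sigma_{n+1}}$ proves that $\chi$ is
unbounded. For suppose that all solutions of $\chi$ are below $a$. By
collection, there is an $x\geq a$ such that $\chi_\T(x)$ and
$\forall p\leq a\,\exists y\leq x\,\rho(p,y)$. Then $\chi(x)$ holds, a
contradiction.

Given $\mM\models\T$ and $a\in M$, Facts~\ref{fact:kreisel} and
\ref{fact:diagram} provide models
$\mM\prec_n\mM_1\prec_n\mM_2\prec_n\mK$ with
\[
 \mM_1\models\T+\lnot\con_{\T,\Sigma_{n+1}},\qquad
 \mM_2\models\tU,\qquad\mK\models\T.
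\]
The sentence $\lnot\con_{\T,\Sigma_{n+1}}$ persists to $\mM_2$. So some
$x\geq a$ satisfies $\chi$ in $\mM_2$, and hence in $\mK$. Thus $\chi$ is a
clock for $\T$ which is provably bounded in $\T$. It is provably empty in
$\IS{n}+\con_{\T,\Sigma_{n+1}}$. Items 2 and 3 of Lemma~\ref{lem:algorithm}
now give the required formula.
\end{proof}

For the standard fragments, the strongest and the weakest forms of Woodin's
theorem thus have the same threshold.

\begin{cor}\label{cor:fragments}
Let $k\geq0$, and let $\T$ be $\IS{k}$ or $\BS{k+1}$, with or without $\ThN$.
\begin{enumerate}
\item If $k>n$, there is a $\Sigma_{n+1}$ formula $W$, provably finite in
$\T$, such that every model of $\T+W\subseteq s$, of any cardinality, has a
proper $\Sigma_n$-elementary end-extension satisfying $\T+W=s$.
\item If $k\leq n$, no $\Sigma_{n+1}$ formula is universal for $\T$.
\end{enumerate}
\end{cor}

\begin{proof}
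If $k>n$, then $\T$ is tame and Theorem~\ref{thm:main} applies. If $k=n$, any
theory $\tU$ as in Theorem~\ref{thm:char}.2 proves $\T$, and so is
inconsistent. This is impossible, since $\Pi_{n+1}(\tU)=\Pi_{n+1}(\T)$. If
$k<n$, then $\T$ has a $\Pi_{n+2}$ axiomatisation. The construction leading to
\eqref{eq:chain} uses only the universality of $W$, and would give a model of
$\T$ in which $W$ is unbounded.
\end{proof}

\section{Discussion}

The proofs separate two uses of $\Sigma_{n+1}$-induction in Woodin's theorem.
The first is to show that the algorithm settles. By
Lemma~\ref{lem:algorithm}.1, a parameter-free principle suffices for this, in
line with the analysis of limit existence by \citet{BV2005}, and
Theorem~\ref{thm:char} says exactly what is needed. The second is to build
end-extensions. Here induction in the ground model supplies the trees and the
overspill of Lemma~\ref{lem:step}, and it does so in every cardinality. The
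obstacle in the uncountable case lies in the axioms that the extension is to
satisfy: over $\IS{m}$, a $\Pi_{m+2}$ axiom can constrain the actual
cardinalities of initial segments.

Theorems~\ref{thm:main} and \ref{thm:sharp} locate this obstacle exactly in
terms of quantifier complexity, but they do not decide every individual
theory. Since the ground model in Theorem~\ref{thm:main} need only satisfy the
$\Pi_{n+1}$ theorems of the target theory, the positive result extends to each
$\T\supseteq\IS{n+1}$ that has a tame, $n$-presented,
$\Pi_{n+1}$-conservative extension. I do not have a necessary and sufficient
condition.

\begin{quest}
Is there a syntactic characterisation of the r.e.\ theories
$\T\supseteq\IS{n+1}$ for which Woodin's theorem holds, with
$\Sigma_n$-elementary end-extensions satisfying $\T$, in all cardinalities?
\end{quest}

\begin{thebibliography}{99}

\bibitem[Beklemishev and Visser(2005)]{BV2005}
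L.~D. Beklemishev and A.~Visser.
On the limit existence principles in elementary arithmetic and
$\Sigma^0_n$-consequences of theories.
\emph{Annals of Pure and Applied Logic}, 136:56--74, 2005.

\bibitem[Belanger et~al.(2021)]{BCWWY2021}
D.~Belanger, C.~T. Chong, W.~Wang, T.~L. Wong, and Y.~Yang.
Where pigeonhole principles meet K\"onig lemmas.
\emph{Transactions of the American Mathematical Society}, 374, 2021.
arXiv:1912.03487.

\bibitem[Berarducci(1990)]{berarducci1990}
A.~Berarducci.
The interpretability logic of Peano arithmetic.
\emph{The Journal of Symbolic Logic}, 55(3):1059--1089, 1990.

\bibitem[Blanck(2021)]{blanck2021}
R.~Blanck.
Hierarchical incompleteness results for arithmetically definable extensions
of fragments of arithmetic.
\emph{The Review of Symbolic Logic}, 14(3):624--644, 2021.

\bibitem[Blanck(2026)]{blanck2026}
R.~Blanck.
Solution of a problem of Ali Enayat: Probing the limits of flexibility.
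arXiv:2612.34944, 2026.

\bibitem[Blanck and Enayat(2017)]{BE2017}
R.~Blanck and A.~Enayat.
Marginalia on a theorem of Woodin.
\emph{The Journal of Symbolic Logic}, 82(1):359--374, 2017.

\bibitem[Erd\H{o}s and Rado(1952)]{ER1952}
P.~Erd\H{o}s and R.~Rado.
Combinatorial theorems on classifications of subsets of a given set.
\emph{Proceedings of the London Mathematical Society} (3), 2:417--439, 1952.

\bibitem[Guaspari(1979)]{guaspari1979}
D.~Guaspari.
Partially conservative extensions of arithmetic.
\emph{Transactions of the American Mathematical Society}, 254:47--68, 1979.

\bibitem[H\'ajek(1993)]{hajek1993}
P.~H\'ajek.
Interpretability and fragments of arithmetic.
In \emph{Arithmetic, Proof Theory, and Computational Complexity},
Oxford Logic Guides 23, pages 185--196. Oxford University Press, 1993.

\bibitem[H\'ajek and Pudl\'ak(1993)]{HP1993}
P.~H\'ajek and P.~Pudl\'ak.
\emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

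\bibitem[Hamkins(2026)]{hamkins2026}
J.~D. Hamkins.
The modal logic of arithmetic potentialism and the universal algorithm.
\emph{Philosophia Mathematica}, 34(1):137--182, 2026. arXiv:1801.04599.

\bibitem[Japaridze(1994)]{japaridze1994}
G.~Japaridze.
A simple proof of arithmetical completeness for $\Pi_1$-conservativity logic.
\emph{Notre Dame Journal of Formal Logic}, 35(3):346--354, 1994.

\bibitem[Kaye(1991)]{kaye1991}
R.~Kaye.
\emph{Models of Peano Arithmetic}. Oxford Logic Guides 15.
Clarendon Press, 1991.

\bibitem[Paris and Kirby(1978)]{PK1978}
J.~B. Paris and L.~A.~S. Kirby.
$\Sigma_n$-collection schemas in arithmetic.
In \emph{Logic Colloquium '77}, pages 199--209. North-Holland, 1978.

\bibitem[Paris and Mills(1979)]{PM1979}
J.~B. Paris and G.~Mills.
Closure properties of countable non-standard integers.
\emph{Fundamenta Mathematicae}, 103:205--215, 1979.

\bibitem[Sun(2024)]{sun2024}
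M.~Sun.
The Kaufmann--Clote question on end extensions of models of arithmetic and
the weak regularity principle. arXiv:2409.03527, 2024.

\bibitem[Tanaka(1997)]{tanaka1997}
K.~Tanaka.
The self-embedding theorem of $\mathrm{WKL}_0$ and a non-standard method.
\emph{Annals of Pure and Applied Logic}, 84:41--49, 1997.

\bibitem[Wong(2016)]{wong2016}
T.~L. Wong.
Interpreting weak K\"onig's lemma using the arithmetized completeness theorem.
\emph{Proceedings of the American Mathematical Society}, 144:4021--4024, 2016.

\bibitem[Woodin(2011)]{woodin2011}
W.~H. Woodin.
A potential subtlety concerning the distinction between determinism and
nondeterminism.
In \emph{Infinity: New Research Frontiers}, pages 119--129.
Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
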